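\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pv}{\operatorname{p.v.}\!\int}

\begin{document}

\title{Limits of Transparency in Quasi-1D Waveguides\\ with Correlated Surface Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the weak-disorder limit of transmission through an $N$-mode waveguide whose rough wall has a band-limited spectrum. The derivation starts from the full Helmholtz equation and covers all lengths that grow as a power of the inverse roughness height $\sigma^{-1}$. At generic frequencies the transmittance has plateaus only at $N$, $N-1$ and $0$. Transparency ends at an explicit length $\ell\propto\sigma^{-2\mu}$, where $\mu$ is the number of scattering events needed to cross the widest gap between the mode wave numbers. If that gap separates the two directions of propagation, the transmission eigenvalues obey the Dorokhov--Mello--Pereyra--Kumar equation. Otherwise one channel localizes first, and its resonances drive the others by a Cauchy jump process, whose Lyapunov spectrum we find in closed form.
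\end{abstract}

\maketitle

Correlations in a random medium can suppress localization in a chosen band of frequencies. In one dimension a gap in the power spectrum of the disorder opens a window of transparency at second order \cite{IK}, as has been observed with microwaves \cite{Kuhl}. Higher orders close the window on longer scales \cite{high}. For a single channel, perturbation theory gives localization lengths proportional to arbitrarily high inverse powers of the disorder strength \cite{stealthy}.

Much less is known for many channels. Izrailev and Makarov \cite{IM} argued, from the Born scattering lengths, that a wall with a band-limited spectrum leaves a set of modes independent and perfectly transparent. Later work identified corrections of the next order \cite{SG}. The diffusion theory of random boundaries \cite{ABG} describes lengths of order $\sigma^{-2}$, where the transparent modes are not yet reflected. To our knowledge, neither the length at which they are reflected nor the resulting law of transmission has been determined.

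Here we obtain both, at any order of scattering and with the evanescent modes included. One of the two laws that appear is the Dorokhov--Mello--Pereyra--Kumar (DMPK) equation \cite{DMPK}. It is usually based on an isotropy hypothesis, and the microscopic derivation of Ref.~\cite{BBR} reaches it only in a modified form under time-reversal symmetry. In our model isotropy is proved. The other law describes ballistic channels weakly coupled to a localized one. Coupled fast and slow chains were studied in Ref.~\cite{XKM}, and Cauchy statistics is familiar from the Lloyd model and from resolvents \cite{Cauchy}, but we have not found this law in the literature.

\medskip

We choose units in which the mean width is $\pi$. The field obeys $(\nabla^2+k^2)\Psi=0$ for $h(x)<z<\pi$ and vanishes on both walls. The profile is $h=\sigma\chi\xi$. The cutoff $\chi$ vanishes outside $[0,L]$, equals one on $[1,L-1]$, and has three derivatives bounded uniformly in $L$. The Gaussian process $\xi$ is white noise $Z$ filtered by $W^{1/2}$, so its power spectrum is $W(p)$. We assume that $W^{1/2}$ is even, infinitely differentiable, positive for $|p|<k_0$ and zero elsewhere. Angular brackets denote the disorder average.

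For $N<k<N+1$ the open modes have wave numbers $\pm k_a$, with $k_a=\sqrt{k^2-a^2}$. The transmittance is the sum of the transmission eigenvalues, $T=\sum_aT_a$. We introduce the {\it gaps} between neighboring wave numbers and their {\it orders},
\begin{equation}
q_a=k_a-k_{a+1}\ \ (a<N),\qquad q_N=2k_N,\qquad m_a=\lceil q_a/k_0\rceil ,\qquad m=m_N .
\end{equation}
Two conditions are imposed.

(a) No ratio $q_a/k_0$ is an integer, and the $N^2$ numbers $k_a+k_b$ ($a\le b$) and $k_a-k_b$ ($a<b$) are distinct. This excludes finitely many $k$ in $(N,N+1)$.

(b) The largest order $\mu=\max_a m_a$ is attained at a single index $n$.

Since $q_1<\dots<q_{N-1}$, either $n=N$ or $n=N-1$. Condition (b) holds whenever $k_0$ is smaller than the difference of the two widest gaps.

Let us first define the scattering rates of order $j$ from $\kappa'=\pm k_b$ to $\kappa=\pm k_a$. For a nonempty set $J\subset\{1,\dots,j\}$ put $P_J=\kappa'+\sum_{i\in J}p_i$, and use Rayleigh's recursion
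\begin{equation}\label{rec}
c_J=-\partial_z^{|J|}\sin bz\big|_{z=0}-\sum_{\emptyset\ne I\subsetneq J}d_{|J|-|I|}(P_I)\,c_I,\qquad
d_l(P)=\partial_z^l\frac{\sin\gamma(\pi-z)}{\sin\gamma\pi}\Big|_{z=0},
\end{equation}
where $\gamma=\sqrt{k^2-P^2}$. With $J=\{1,\dots,j\}$ and Dirac's function $\delta_{\rm D}$,
\begin{equation}\label{rate}
\Gamma_j(\kappa,\kappa')=\frac{a^2}{\pi^2k_ak_b\,j!}\int|c_J|^2\,2\pi\delta_{\rm D}(\kappa-P_J)\prod_{i=1}^j\frac{W(p_i)\,dp_i}{2\pi}.
\end{equation}
For $j=1$ this is the Born rate $a^2b^2W(\kappa-\kappa')/(\pi^2k_ak_b)$ used in Ref.~\cite{IM}. The relevant length is set by the transitions across the widest gap,
\begin{equation}\label{ell}
\frac1\ell=\frac{\sigma^{2\mu}}{n}\sum_{\kappa\ge k_n}\ \sum_{\kappa'<k_n}\Gamma_\mu(\kappa,\kappa').
\end{equation}
We show below that the double sum is finite and positive.

The limit laws are Markov processes $R_\tau$, started at $R_0=0$, on the set ${\cal D}_n$ of symmetric $n\times n$ matrices of norm at most one. A point scatterer of strength $t$, coupled to the combination of modes $g\in\mathbb C^n$, changes a reflection matrix $R$ into
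\begin{equation}\label{jump}
R^{t,g}=R-\frac{it\,uu^T}{1-it\,g^\dagger u},\qquad u=g-R\bar g .
\end{equation}
Let $\mathsf M_g$ be the mean over unit vectors $g$. The two generators are
\begin{equation}\label{gen}
{\cal L}_2f=\frac n2\,\mathsf M_g\,\partial_t^2f(R^{t,g})\big|_{t=0},\qquad
{\cal L}_1f=\frac n{2\pi}\,\mathsf M_g\pv\big[f(R^{t,g})-f(R)\big]\frac{dt}{t^2}.
\end{equation}
On functions of the eigenvalues of $RR^\dagger$, ${\cal L}_2$ is the DMPK generator with time-reversal symmetry. The operator ${\cal L}_1$ generates Cauchy jumps.

Our result is as follows. Fix $k$, $W$ and any exponent $E$, and let $\sigma\to0$ with $L\le\sigma^{-E}$.

{\it
\begin{itemize}
\item[\rm(I)] If $\sigma^{2m}L\to0$, then $T\to N$ in probability. This does not require {\rm(b)}.
\item[\rm(II)] If $n=N$ and $L/\ell\to\tau<\infty$, the $T_a$ converge jointly in law to the eigenvalues of $1-R_\tau R_\tau^\dagger$, with generator ${\cal L}_2$.
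\item[\rm(III)] If $n=N-1$, $\sigma^{2m}L\to\infty$ and $L/\ell\to\tau<\infty$, the smallest $T_a$ tends to zero. The others converge jointly in law to the eigenvalues of $1-R_\tau R_\tau^\dagger$, with generator ${\cal L}_1$.
\item[\rm(IV)] If $L/\ell\to\infty$, then $T\to0$ in probability.
\end{itemize}
}

In the derivation $\rho=\sigma^{-\theta}$, and the constants $c,C$ do not depend on $\sigma$. The exponents in the factors $\rho^C$ do not depend on $\theta$ either. We take $\theta>0$ so small that all these factors are below $\sigma^{-1/8}$. ``With high probability'' means with probability tending to one.

\medskip

We begin by eliminating the evanescent modes exactly, in the manner of a center manifold reduction \cite{Mielke}. With high probability $\|h\|_{C^3}\le\sigma\rho$. The substitution $z=h+(1-h/\pi)y$ gives $(\partial_x^2+\partial_y^2+k^2+V)\Psi=0$ on a straight strip. The second-order operator $V$ contains no $\partial_x^2$, is analytic in $h,h',h''$, and vanishes at $h=0$. We seek solutions of the form
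\[
\Psi=\sum_{a\le N}v_a(x)\sin ay+{\cal U}(x,y)\,{\bf v}(x),\qquad {\bf v}=(v_a,v_a'),\qquad {\bf v}'=A(x){\bf v},
\]
where the row ${\cal U}$ vanishes on the walls and is orthogonal to the open modes.

Projection on the open modes gives an equation for the lower half of $A$; here the $y$-derivatives in $V$ are moved onto $\sin ay$. The orthogonal projection gives an equation for ${\cal U}$. The system is analytic for $A\in H^1$ and ${\cal U}\in H^2$, the Sobolev norms being taken uniformly over unit intervals of $x$. At $h=0$ its linearization is the identity in $A$. In ${\cal U}$ it has the symbols $-(p\pm k_a)^2-(b^2-k^2)$, $b>N$, which stay away from zero. It is therefore invertible, also with a weight $e^{-c|x-x_0|}$.

The implicit function theorem now gives $A$ and ${\cal U}$, analytic in $h$ and covariant under translations. Subtracting the equations for two profiles in the weighted norm shows that their values at $x_0$ depend on $h(x)$ only with the weight $e^{-c|x-x_0|}$. In particular, they take their flat values far from the rough part, so the ordinary differential equation has the same scattering matrix as the waveguide.

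The conserved Wronskian of two solutions is a skew form $\Omega(x)=\Omega_0+O(h)$ in ${\bf v}$. We multiply ${\bf v}$ by $(\Omega_0^{-1}\Omega)^{1/2}$ and pass to flux-normalized amplitudes of right and left movers. Then
\begin{equation}\label{ric}
A=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\quad \alpha^\dagger=-\alpha,\quad\beta^T=\beta,\qquad
r'=\alpha r+r\alpha^T+\beta-r\bar\beta r .
\end{equation}
Here $r(x)\in{\cal D}_N$ is the reflection matrix of the part to the left of $x$, and the $T_a$ are the eigenvalues of $1-rr^\dagger$ at the right end. The flat matrix $A_0$ is diagonal with entries $i\kappa$. We call $\kappa-\kappa'$ the {\it frequency} of the entry $(\kappa,\kappa')$.

The layers $x<\rho$ and $x>L-\rho$ have transfer matrices within $o(1)$ of unitary ones and can be dropped. Between them we expand $A=A_0+\sum_{j\le M}\sigma^jA_j$, with $M\ge\mu$ so large that the remainder is much less than $\nu=\sigma^{E+1}$. The process $\xi$ is reproduced by convolution with a Schwartz function. Hence, up to errors smaller than any power of $\sigma$, $A_j$ is a $j$-linear convolution of $\xi$ with a Schwartz kernel. Its spectrum lies in $[-jk_0,jk_0]$.

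For $j=1,\dots,M$ in turn, collect the entries of $A_j$ whose frequency exceeds $jk_0$ in modulus into a matrix $X_j$. The equation $Y'-[A_0,Y]=X_j$ is solved by a Fourier multiplier that is smooth on this spectrum. The change of amplitudes $\exp(\sigma^jY)$ removes $X_j$, preserves the form (\ref{ric}), and is $1+o(1)$ at the ends. In the resulting {\it normal form},
\begin{equation}\label{nf}
(A_j)_{\kappa\kappa'}=0\qquad\text{whenever}\qquad|\kappa-\kappa'|>jk_0 .
\end{equation}

Consider an entry of order $j=m_a$ that crosses the gap $q_a$. To identify it, take $h=\sum_i\epsilon_ie^{ip_ix}$ and expand the solution that starts as the mode $\kappa'$. The boundary condition gives Eq.~(\ref{rec}) for the coefficient $c_J\,e^{iP_Jx}\sin\gamma(\pi-z)/\sin\gamma\pi$ of $\prod_{i\in J}\epsilon_i$. On the support of the integrand in Eq.~(\ref{rate}), no intermediate $P_I$ equals a mode wave number, since otherwise the gap would be crossed in fewer than $m_a$ steps. So $c_J$ is bounded there.

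At $P_J=\kappa$ the field has a simple pole. By Eq.~(\ref{nf}), its residue in the normal form comes from the single entry $(A_j)_{\kappa\kappa'}$. Comparing residues for $\kappa=\pm k_{a'}$, we find that the coefficient of $\epsilon_1\cdots\epsilon_j$ in this entry has modulus $a'|c_J|/(\pi\sqrt{k_{a'}k_b})$. Contractions inside the entry cannot reach the frequency $\kappa-\kappa'$. By Wick's theorem, its power spectrum at that frequency is therefore $\Gamma_j(\kappa,\kappa')$.

This rate is positive when $\kappa>\kappa'$ are neighbors. Indeed, $c_J$ is analytic on the connected simplex $p_i>0$, $\sum p_i=\kappa-\kappa'$. Near a mode wave number, $d_1(P)\approx\Lambda(\kappa)/(P-\kappa)$ with $\Lambda(\kappa)=(k^2-\kappa^2)/\pi\kappa$. As $p_1,\dots,p_{j-1}\to0$, the most singular terms of Eq.~(\ref{rec}) add one index at a time. Their sum over all orderings is
\[
c_J\simeq(-1)^jb\prod_{i<j}\frac{\Lambda(\kappa')-\Lambda(\kappa)}{p_i}\ne0 .
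\]
Thus $c_J$ cannot vanish on the nonempty open part of the simplex where all $p_i<k_0$.

\medskip

Next we replace $A$ by a process of finite memory. In $A_j(x)$ we smoothly cut off the noise at distance $\rho/2$ from $x$, and we set $A_j$ to zero if its norm exceeds $\rho$. By Gaussian moment bounds and the Sobolev inequality, the resulting matrix $\hat A$ satisfies $\|A-\hat A\|\le\nu$ on the whole sample with high probability. After a shift of the labels of the noise, $\hat A$ is {\it local}: it is stationary and bounded, and it depends only on the noise in $[x-\rho,x]$.

We use the method of perturbed test functions \cite{Kushner}. Write $\dot G$ for the drift of a process $G$, so that $G-\int\dot G\,dx$ is a martingale. For a local $X$,
\begin{equation}\label{corr}
G(x)=\int_0^\rho e^{i\omega t}\big\langle X(x+t)-\av X\,\big|\,\text{past of }x\big\rangle\,dt
\qquad\text{obeys}\qquad \dot G+i\omega G=\av X-X .
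\end{equation}
This corrector is local, and $|G|\le2\rho\sup|X|$. If $\omega\ne0$, a constant added to $G$ removes the term $\av X$ as well.

A segment with transfer matrix $\left(\begin{smallmatrix}{\cal A}&{\cal B}\\ \bar{\cal B}&\bar{\cal A}\end{smallmatrix}\right)$ has the transmission matrix $\mathsf t=({\cal A}^\dagger)^{-1}$ and the reflection matrices $r_+={\cal B}\bar{\cal A}^{-1}$ and $r_-=-\bar{\cal A}^{-1}\bar{\cal B}$. It maps an initial value $r_0$ to
\begin{equation}\label{comp}
r=r_++\mathsf t\,r_0(1-r_-r_0)^{-1}\mathsf t^T,\qquad\text{and}\qquad
\phi(r_0)\equiv\ln\det(\bar{\cal B}r_0+\bar{\cal A})=\int\tr(\bar\beta r+\bar\alpha)\,dx .
\end{equation}
Under $A_0$, every nonconstant monomial in the entries of $r$ rotates with a positive frequency. So Eq.~(\ref{corr}) removes $\tr\bar\beta r$ by a corrector holomorphic in $r$. The action of $\hat A-A_0$ on this corrector gives a term independent of $r$, and new holomorphic monomials that are smaller by a factor $O(\sigma\rho^2)$. Finitely many repetitions give
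\begin{equation}\label{phase}
\av{\phi(r_0)}=\vartheta\times\text{length}+o(1).
\end{equation}
The constant $\vartheta$ does not depend on $r_0$, which may be any function of the past. The same correctors show that Eq.~(\ref{phase}) holds, with the same $\vartheta$, when all $k_a$ in $A_0$ are shifted by $\pm\nu$, because $\nu L\to0$.

This justifies the replacement of $A$ by $\hat A$, even when the transfer matrix is exponentially large. Write $A=i\,{\rm diag}(1,-1){\cal H}$ with ${\cal H}$ Hermitian. Let ${\cal V}(x)$ be the matrix of scattering solutions. Differentiating ${\cal V}^\dagger{\rm diag}(1,-1)\,d{\cal V}$ in $x$ gives the Wigner--Smith identity
\[
-iS^\dagger dS=\int{\cal V}^\dagger\,d{\cal H}\,{\cal V}\,dx
\]
for the scattering matrix. Along any path on which ${\cal H}$ increases, it yields $\|dS\|\le d\arg\det S$, where $\arg\det S=-2\im\phi(0)$. Both ${\cal H}$ and $\hat{\cal H}$ lie between $\hat{\cal H}-\nu$ and $\hat{\cal H}+\nu$. Hence $\|S-\hat S\|$ is at most twice the difference of $\arg\det S$ between these two systems. That difference is nonnegative, and its mean is $o(1)$ by Eq.~(\ref{phase}). From now on we work with $\hat A$.

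\medskip

Split $\hat A=D+B$. The part $D$ consists of the diagonal blocks of $\alpha$ of sizes $n$ and $N-n$, and belongs to the Lie algebra of $K=U(n)\times U(N-n)$. By Eq.~(\ref{nf}), all entries of $B$ are of order $\varepsilon=\sigma^\mu$ or smaller. The only exception is $\beta_{NN}$ for $n=N-1$, which is of order $\sigma^m$.

Each entry defines a vector field $Y$ on ${\cal D}_N$ through Eq.~(\ref{ric}). Let $\Delta_Y$ be the operator $Y^2$ averaged over the phase of an entry of unit modulus. Let $|F|_j$ be the largest modulus of a $j$-fold derivative of $F$ along the fields of $B$, each field being weighted by its order, $\varepsilon$ or $\sigma^m$.

Suppose that $F$ is $K$-invariant. Then $DF=0$, and $D$ acts on derivatives of $F$ by the adjoint action on their coefficients, written $D\cdot$. All frequencies in $B$ are nonzero. So $\dot G_1+D\cdot G_1=-B$ has a local solution, given by a Neumann series in $D-A_0$ based on Eq.~(\ref{corr}). Choose $G_2$ so that $\dot G_2+A_0\cdot G_2$ cancels $B\otimes G_1$ except for the zero-frequency part of its mean. For $F^\sharp=F+G_1F+G_2F$ this gives
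\begin{equation}\label{avg}
\frac{d}{dx}\av{F^\sharp}=\av{{\cal Q}F}+O(\rho^C)\av{\sigma|F|_2+|F|_3},\qquad
|F^\sharp-F|\le\rho^C(|F|_1+|F|_2).
\end{equation}
By condition (a), the zero-frequency part pairs each entry only with its conjugate. The commutator of such a pair is a phase rotation and annihilates $F$. By Eq.~(\ref{corr}), the symmetric part has half the power spectrum as its coefficient. Thus
\begin{equation}\label{Q}
{\cal Q}=\tfrac12\sum_Y\sigma^{2j}\,\Gamma_j(Y)\,\Delta_Y ,
\end{equation}
where the sum runs over the independent entries of $B$, with $j=\mu$, or $j=m$ for the exceptional entry. The function $F$ may also depend on an auxiliary matrix $\tilde R$ that is moved by $D$ alone, provided it is jointly invariant.

The same argument works with $K=U(N)$ and $B$ equal to the whole backscattering part, which is of order $\sigma^m$. For $F=\tr rr^\dagger$ it gives $\av{N-T}=O(\sigma^{2m}L)+o(1)$. This proves (I).

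\medskip

We now show that forward scattering produces {\it isotropy}. Let $\mu\ge2$, which by (b) is the case for all $N\ge2$. Let $U\in U(n)$ be the propagator of the first block of $D$ over a stretch of length $L_2=\sigma^{1-2\mu}$. We claim that $U$ is asymptotically Haar distributed, even conditionally on the noise outside the stretch and in its last portion of length $\rho$.

Divide the stretch into cells of length $\rho^2$, and freeze the noise in the last portion $\rho$ of each. The cell propagators $U_l$ become independent. Let $\varpi$ be a nontrivial irreducible unitary representation, $v$ a unit vector, and $\mathsf E$ the mean over the free noise. Put $\Sigma^2=1-|\mathsf E\,\varpi(U_l)v|^2$. For any centered variable $\Xi$,
\begin{equation}\label{var}
|\mathsf E\,\bar\Xi\,\varpi(U_l)v|^2\le\Sigma^2\,\mathsf E|\Xi|^2 .
\end{equation}
Outside a set of frozen noise whose probability is smaller than any power of $\sigma$, the truncation of $A_j$ at the level $\rho$ is negligible in this mean.

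For $a<n$, take the Wick-ordered top-degree part of the entry $(k_a,k_{a+1})$ of $A_{m_a}$. Let $\Xi$ be its Fourier integral at frequency $q_a$, with a smooth nonnegative window in the middle third of the cell. Expand $\varpi(U_l)$ in the interaction picture. Terms of order below $m_a$ are orthogonal to $\Xi$, and those above contribute $O(\sigma^{m_a+1}\rho^C)$.

In a term of order $m_a$ every noise factor is contracted with $\Xi$, so all its positions lie within $\rho$ of one point. Integrating over this point, we see that the term is negligible unless its total frequency is $q_a$. By (a), the only such term with one factor is proportional to $\varpi(E_{a,a+1})$, where $E_{ab}$ are the matrix units. Its coefficient exceeds $\sigma^{m_a}$ in modulus, since the rate across $q_a$ is positive. Terms with several factors contain, by Eq.~(\ref{nf}), only diagonal matrices and $E_{bb'}$ with $b,b'\le a$. At least one factor is off-diagonal, and the diagonal ones can be commuted to its left. Since $m_a\le\mu-1$, Eq.~(\ref{var}) gives
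\[
|\varpi(E_{a,a+1})v|\le\rho^C\Big(\sigma^{1-\mu}\Sigma+\sigma+\max_{b\ne b'\le a}|\varpi(E_{bb'})v|\Big),
\]
and likewise for $E_{a+1,a}$.

Induction on $a$, with commutators, bounds $|\varpi(X)v|$ by $\rho^C(\sigma^{1-\mu}\Sigma+\sigma)$ for all traceless $X$ of unit norm. Taking for $\Xi$ a windowed integral of the localized $\xi$ gives the same bound for $X={\rm diag}(a^2/k_a)$, because $W(0)>0$. This matrix has nonzero trace. No unit vector is annihilated by the whole Lie algebra, so $\Sigma^2\ge\sigma^{2\mu-2}\rho^{-C}$ uniformly in $v$. The product of the $L_2/\rho^2$ mean propagators therefore tends to zero. The claim follows from the Peter--Weyl theorem.

For $n=N$ this determines the limit. Equation (\ref{avg}) with $F=\tr(r-\tilde R)(r-\tilde R)^\dagger$ shows that $r(x)=Ur(x-L_2)U^T+o(1)$, since $L_2\ll\ell$. Thus ${\cal Q}f$ may be averaged over $U(N)$ inside the disorder mean. For $N=1$ it is invariant already.

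The group $U(N)$ acts irreducibly on the symmetric matrices $\beta$, so the averaged operator is a multiple of the invariant Laplacian. The same holds for ${\cal L}_2$ on invariant functions, as the rotational part of the field (\ref{jump}) drops out under $g\to ig$. On $f=\tr rr^\dagger$ at $r=0$ the two operators give $N/\ell$ and $N$. Hence, for smooth invariant $f$ and $x_2-x_1=O(\ell)$,
\begin{equation}\label{fwd}
\av{f(R(x_2))}-\av{f(R(x_1))}=\frac1\ell\int_{x_1}^{x_2}\av{{\cal L}f(R(x))}\,dx+o(1),
\end{equation}
with $R=r$ and ${\cal L}={\cal L}_2$.

\medskip

Now let $n=N-1$. Our aim is Eq.~(\ref{fwd}) with ${\cal L}={\cal L}_1$, for $x_1$ at the left end or $x_1\gg\sigma^{-2m}$. Write
\[
r=\begin{pmatrix}R&u\\u^T&w\end{pmatrix},\qquad \delta=1-|w|^2\ge|u|^2,\qquad\eta=\varepsilon/\sigma^m\le\sigma .
\]
The operator ${\cal Q}$ contains a {\it central} field, from $\beta_{NN}=b$, and two kinds of {\it mixing} fields, from the columns $\alpha_{aN}=e_a$ and $\beta_{aN}=e_a$. In this order they read
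\begin{equation}\label{fields}
\begin{aligned}
R'&=-\bar b\,uu^T, & u'&=-\bar bwu, & w'&=b-\bar bw^2;\\
R'&=eu^T+ue^T, & u'&=ew-R\bar e, & w'&=-2e^\dagger u;\\
R'&=-R\bar eu^T-ue^\dagger R,\quad & u'&=e-R\bar ew-u\,e^\dagger u,\quad & w'&=-2w\,e^\dagger u .
\end{aligned}
\end{equation}
The entries $\beta_{ab}$ with $a,b\le n$ do not enter ${\cal Q}$, because $k_a+k_b>2q_n>\mu k_0$. They give $u'=O(|u|)$ and $w'=O(|u|^2)$.

We first find the size of $\delta$. Put $\lambda=\delta+\delta_0$ and $s=1-1/(8\mu)$. For the central field,
\[
\Delta_c\lambda^s=-2s\,\delta^2\lambda^{s-2}\big[\lambda+(1-s)|w|^2\big]\le-c\lambda^s+C\delta_0^s .
\]
For either mixing field, the phase means of $\delta''$ and $(\delta')^2$ are $4+O(\delta)$ and at most $8\delta$. Since $s>1/2$,
\[
(c-C\delta)\lambda^{s-1}\le\Delta_Y\lambda^s\le C\lambda^{s-1}.
\]
Also $|\lambda^s|_j\le C\lambda^s(\sigma^m+\varepsilon\lambda^{-1/2})^j$. With $\delta_0=\eta^2$, Eq.~(\ref{avg}) and Gronwall's inequality give, for any starting point $x_0$,
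\begin{equation}\label{up}
\av{\delta(x)^s}\le Ce^{-c\sigma^{2m}(x-x_0)}+C\eta^{2s}.
\end{equation}
So channel $N$ is localized on the scale $\sigma^{-2m}$.

From now on $\delta_0=\eta^2\sigma^{1/2}$. Integrating Eq.~(\ref{avg}) over a length $\ell$, with the lower bound on $\Delta_Y\lambda^s$ and Eq.~(\ref{up}), shows that the spatial mean of $\av{\lambda^{s-1}}$ is at most $C\eta^{2s-2}$. By Markov's inequality, for all but a vanishing fraction of the points $x$,
\begin{equation}\label{typ}
\eta^2\sigma^{1/4}\le\delta\le\eta^2\sigma^{-1/4}\qquad\text{with high probability.}
\end{equation}

The jumps of $R$ come from rare violations of Eq.~(\ref{typ}). They can be summed by closing channel $N$ with a mirror of random phase, a device related to the Poisson kernel of scattering theory \cite{MPS}. For a smooth invariant $f$, extended smoothly beyond ${\cal D}_n$, let
\begin{equation}\label{mirror}
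F_0(r)=\int f\Big(R+\frac{\zeta\,uu^T}{1-\zeta w}\Big)\,d\zeta ,
\end{equation}
where $d\zeta$ is the uniform probability measure on the unit circle. This function is $K$-invariant. A central scatterer placed before the mirror only maps $\zeta$ to another point of the circle, and averaging over the phase of $b$ restores the uniform measure. Therefore $\Delta_cF_0=0$ {\it exactly}.

Substitute $\zeta=(\zeta'+\bar w)/(1+\zeta'w)$ and put $v=\zeta'+\bar w$. Then $\zeta/(1-\zeta w)=v/\delta$ and $d\zeta=\delta\,d\zeta'/|v|^2$. The term linear in $v$ integrates to zero, so
\begin{equation}\label{Phi}
F_0=f(R)+\delta\,\Phi(R,uu^T/\delta,w),\qquad
\Phi(R,Q,w)=\int\frac{f(R+vQ)-f(R)-df[vQ]}{|v|^2}\,d\zeta' .
\end{equation}
The function $\Phi$ is smooth up to $|w|=1$. Indeed, Taylor's formula leaves smooth integrands multiplied by $1$, by $v/\bar v=\zeta'v/(1+\zeta'w)$, or by its conjugate. The integral of a smooth function against $1/(1+\zeta'w)$ is a power series in $w$ with rapidly decreasing coefficients.

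Our test function is $F=f(R)+\lambda\Phi(R,uu^T/\lambda,w)$. Consider expressions equal to $\lambda^{p/2}$ times a smooth function of $R$, $w$, $u/\sqrt\lambda$, $\sqrt\lambda$ and $\delta_0/\lambda$. By Eq.~(\ref{fields}), a mixing field lowers $p$ by one, and the other fields preserve $p$. On smooth functions of $R$, the central field gives $p=2$ and a mixing field gives $p=1$. It follows that $\Delta_YF$ is bounded for mixing fields, and
\[
|F|_2\le C(\sigma^{2m}\lambda+\varepsilon^2),\qquad |F|_3\le C\sigma^{3/4}(\sigma^{2m}\lambda+\varepsilon^2),\qquad |\Delta_cF|\le C\delta_0 .
\]
The last bound holds because $\partial F/\partial\delta_0$ has $p=0$. By Eq.~(\ref{up}), $\sigma^{2m}\av\delta\le C\varepsilon^2\sigma^{-1/4}$ after the initial transient. So over any length $O(\ell)$ the errors in Eq.~(\ref{avg}), and the central term, add up to $o(1)$. Only the mixing part of ${\cal Q}F$ remains, and it is $O(1/\ell)$.

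For $f=\tr(R-\tilde R)(R-\tilde R)^\dagger$ we have $F=f+|u|^4/\lambda$. Hence, over a length $o(\ell)$ that starts where $u$ is small, $R$ is moved only by $D$, up to $o(1)$. In particular, a fresh segment of such length has $R=o(1)$.

To evaluate the mixing term at $x$, we need to know that $u$ and $\delta$ remember only the recent noise. Consider the segment $[x-L_1,x]$, with $L_1=\sigma^{-2m-1/2}\ll L_2$. The function $|\det\mathsf t|=\det(1-r_+r_+^\dagger)^{1/2}$ has logarithmic derivative $-\re\tr\bar\beta r_+$. So $\Delta_c|\det\mathsf t|\le-\frac12|\det\mathsf t|$, and Eq.~(\ref{avg}) gives $\av{|\det\mathsf t|}\le C\exp(-c\sigma^{-1/2})$.

By the Takagi factorization of $r_+$, there is then a unit vector $\psi$, {\it determined by this segment alone}, for which $r_+\bar\psi-\psi$ and $\mathsf t^\dagger\psi$ are smaller than any power of $\sigma$ with high probability. Moreover,
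\[
\ln|\det(1-r_-r_0)|=\re[\phi(r_0)-\phi(0)]
\]
is bounded above, and has mean $o(1)$ by Eq.~(\ref{phase}). So $(1-r_-r_0)^{-1}$ is bounded in probability. Equation (\ref{comp}) now shows that $r(x)\bar\psi=\psi$ to the same accuracy.

Rotate the phase of channel $N$ so that $\psi\propto(g,1)$. The relation $r_+\bar\psi=\psi$, the smallness of the block $R$ of $r_+$, and Eq.~(\ref{up}) give $|g|^2\le C\eta^2\sigma^{-1/4}$ with high probability. The relation for $r(x)$, together with Eq.~(\ref{typ}), then gives
\begin{equation}\label{par}
u=g-R\bar g,\qquad w=1+o(1),\qquad\lambda=[1+o(1)]\,\delta_2,\qquad\delta_2\equiv2\re g^\dagger u ,
\end{equation}
with a negligible error in the first equality.

To leading order, both mixing fields act on $\lambda\Phi$ by $u'=e-R\bar e$ and $\delta'=4\re e^\dagger u$, with $R$ and $w$ frozen. In the variables (\ref{par}) this is simply $g'=e$. Therefore
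\begin{equation}\label{YY}
Y^2F=\partial_e^2H(R,g)+df[R'']+o(1),\qquad H(R,g)=\delta_2\,\Phi(R,uu^T/\delta_2,1),
\end{equation}
where $\partial_e$ differentiates $g$ along $e$.

At $w=1$ we parametrize the circle by $v=\delta_2/(g^\dagger u+i/t)$, so that $d\zeta'/|v|^2=dt/(2\pi\delta_2t^2)$. Then $R+v\,uu^T/\delta_2$ is exactly the matrix $R^{t,g}$ of Eq.~(\ref{jump}), and
\begin{equation}\label{H}
H(R,g)=\frac1{2\pi}\pv\big[f(R^{t,g})-f(R)\big]\frac{dt}{t^2}-\frac12\,df[uu^T].
\end{equation}

Now apply isotropy to the stretch of length $L_2$ that precedes the segment. We have $R(x)=U'UR_*U^TU'^T+o(1)$, where $R_*$ is the value of $R$ before the stretch and $U'$ is the propagator of the segment. The matrix $U$ is asymptotically Haar distributed, given $R_*$, $U'$ and $g$. The leading part of Eq.~(\ref{YY}) is bounded and depends on $g$ only through its direction. It is continuous off the set $\delta_2=0$, whose neighborhoods have uniformly small Haar measure. So we may average it over rotations of $R$ or, equivalently, over joint rotations of $g$ and $e$.

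Since $H$ is homogeneous of degree two in $g$, its rotational mean is $|g|^2\,\mathsf M_eH(R,e)$. The first term of Eq.~(\ref{YY}) thus becomes $2\,\mathsf M_eH(R,e)$. For both mixing fields, the mean of $R''$ over the phase of $e$ is $-ee^\dagger R-R\bar ee^T$. This is also the phase mean of $(e-R\bar e)(e-R\bar e)^T$, so the terms with $df$ cancel. Each mixing operator $\Delta_YF$ therefore contributes $(2/n){\cal L}_1f$. By Eqs.~(\ref{ell}) and (\ref{Q}), their coefficients add up to $n/2\ell$. As $F=f(R)+O(\lambda)$, and $F=f(0)$ at the left end, Eq.~(\ref{fwd}) follows with ${\cal L}={\cal L}_1$.

\medskip

It remains to pass to the limit in Eq.~(\ref{fwd}). Rotate $R$ by an independent Haar matrix, which leaves the $T_a$ unchanged. The equation then holds for all smooth $f$. Since ${\cal D}_n$ is compact, the laws of $R$ have limit points, and these solve the forward equation of ${\cal L}$.

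The solution is unique because smooth functions form a core of ${\cal L}$. Indeed, the diffusion and the jumps with $|t|\le1$ generate transfer matrices with finite moments of all orders, so their semigroups preserve smoothness. The remaining jumps are a bounded perturbation. This proves (II) and, with Eq.~(\ref{up}), also (III).

The Lyapunov exponents $\gamma_1\ge\dots\ge\gamma_n$ of the limit processes follow from isotropy, as in Ref.~\cite{Newman}. The scatterer (\ref{jump}) acts on the amplitudes ${\bf a}\in\mathbb C^n$ of a real solution by ${\bf a}\to{\bf a}-2tg\im(g^\dagger{\bf a})$. Let ${\bf x}$ and ${\bf y}$ be the real and imaginary parts of the first $p$ components of $g$. The squared volume spanned by the first $p$ real axes is multiplied by
\[
(1+2t\,{\bf x}\cdot{\bf y})^2+4t^2|{\bf y}|^2(1-|{\bf x}|^2).
\]
All isotropic $p$-planes are equivalent under $U(n)$, and the top $p$ singular directions of a symplectic matrix span such a plane. Using $\pv\ln|1+tz|\,dt/t^2=\pi|\im z|$, we find for ${\cal L}_1$
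\begin{equation}\label{lyap}
\gamma_1+\dots+\gamma_p=n\,\mathsf M_g\,|{\bf y}|\sqrt{1-|{\bf x}|^2}
=\frac{\Gamma\big(\frac{p+1}2\big)\,\Gamma\big(n+1-\frac p2\big)}{\Gamma\big(\frac p2\big)\,\Gamma\big(n+\frac{1-p}2\big)} .
\end{equation}
Here $\Gamma$ is Euler's function. We used that $|{\bf y}|^2/(1-|{\bf x}|^2)$ has the beta law with parameters $(p/2,\,n-p)$ and is independent of $|{\bf x}|$. Equation (\ref{lyap}) gives $\gamma_n=1/2n$, while the DMPK value is $1/(n+1)$ \cite{DMPK}.

To obtain (IV), apply Eq.~(\ref{fwd}) to the last portion $\tau\ell$ of the sample. In the limit, $R$ is given by Eq.~(\ref{comp}) with an independent isotropic $r_0$. As $\tau\to\infty$, $\mathsf t$ tends to zero because $\gamma_n>0$. The mean of $\ln|\det(1-r_-r_0)|$ over the phase of $r_0$ vanishes, so $(1-r_-r_0)^{-1}$ stays bounded in probability, uniformly in the law of $r_0$. Hence $R$ approaches a unitary matrix and $T\to0$. This completes the derivation.

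\medskip

Let us compare the result with Ref.~\cite{IM}. There the transmittance of a long sample is $\lfloor k\rfloor-\lfloor k(1+k_0^{-2})^{-1/2}\rfloor$, since the low modes, which are mixed by forward scattering, are counted as opaque. Statement (I) shows that mixing does not make a mode opaque. For $k_0<2k_N$, {\it all} $N$ modes are transmitted up to the length $\sigma^{-2m}$, with $m\ge2$. Under our conditions the only other nonzero plateau is $T=N-1$. It occurs for $n=N-1$ in the range $\sigma^{-2m}\ll L\ll\ell$, and no plateau survives beyond $\ell$.

For strong correlations, that is small $k_0$, the type of decay depends only on which of $2k_N$ and $k_{N-1}-k_N$ is larger. For $N\ge2$ the Cauchy law holds just above each threshold,
\begin{equation}
N^2<k^2<N^2+\frac{2N-1}8 ,
\end{equation}
and the DMPK law holds on the rest of the interval. The simplest Cauchy example is $N=2$ with $2k_2<k_0<k_1-k_2<2k_0$. There the second mode localizes on the scale $\sigma^{-2}$, and the first survives up to $\ell\propto\sigma^{-4}$.

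The two laws differ already at small $\tau=L/\ell$. For DMPK, Eq.~(\ref{gen}) gives $\av T\simeq n(1-\tau)$ and a variance of order $\tau^2$. For the Cauchy process,
\begin{equation}
\av T\simeq n\Big(1-\frac\tau2\Big),\qquad {\rm var}\,T\simeq\frac{n\tau}4,\qquad
{\rm Prob}(n-T>y)\simeq\frac{n\tau}\pi\sqrt{\frac{1-y}{y}}\quad(0<y<1).
\end{equation}
Thus a fraction of samples proportional to $L$ loses a finite part of a channel to a single resonance. At large $\tau$ the limit processes give $\ln T\simeq-2\tau/(n+1)$ and $\ln T\simeq-\tau/n$, respectively.

In conclusion, we have determined where and how transparency ends in a many-mode waveguide with band-limited roughness. The widest gap between the mode wave numbers fixes the length (\ref{ell}), including its coefficient, and selects one of the two laws (\ref{gen}). The statements concern $\sigma\to0$ at fixed $k$ and $W$; they do not address $L\to\infty$ at fixed $\sigma$. When the largest order is attained at several gaps, we have proved only (I). The spectrum may coincide with the rectangle of Ref.~\cite{IM} outside arbitrarily thin edge layers, but a strictly discontinuous spectrum is not covered.

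\end{document}
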